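\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\bA{\mathbf{A}}\def\bC{\mathbf{C}}\def\bP{\mathbf{P}}
\def\bQ{\mathbf{Q}}\def\bR{\mathbf{R}}\def\bZ{\mathbf{Z}}
\def\cB{\mathcal{B}}\def\cE{\mathcal{E}}\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}\def\cO{\mathcal{O}}\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}\def\cW{\mathcal{W}}
\def\Aut{\operatorname{Aut}}\def\Mon{\operatorname{Mon}}
\def\O{\operatorname{O}}\def\SO{\operatorname{SO}}
\def\SL{\operatorname{SL}}\def\Sym{\operatorname{Sym}}
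\def\vol{\operatorname{vol}}\def\Im{\operatorname{Im}}
\def\tO{\widetilde{\O}}\def\tSO{\widetilde{\SO}}
\def\tL{\widetilde{\Lambda}}\def\tm{\widetilde{m}}
\def\trho{\widetilde{\rho}}\def\oP{\overline{\cP}}
\def\KKK{\mathrm{K3}}\def\Kum{\mathrm{Kum}}
\def\setminus{\smallsetminus}

\title[Components of moduli spaces of hyperkähler manifolds]{On the classification of the components of moduli spaces of polarized hyperkähler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Song gave examples in which two connected components of the moduli space of hyperkähler manifolds with a given polarization type have different images under the period map. For $\KKK^{[m]}$-type and $\Kum_m$-type, we determine exactly when this happens. We prove that the components are nevertheless always isomorphic. Conversely, if the divisibility is not maximal, the isomorphism class of a component as an algebraic variety determines both $m$ and the polarization type, with at most finitely many exceptions in all dimensions together. We also treat maximal divisibility, where this converse fails.
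\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A compact Kähler manifold is \emph{hyperkähler} if it is simply connected and its holomorphic 2-forms are the multiples of one symplectic form. We consider the two infinite series of examples, $\KKK^{[m]}$-type and $\Kum_m$-type with $m\ge2$, and put $\tm=m-1$ in the first case and $\tm=m+1$ in the second. The Beauville--Bogomolov--Fujiki form turns the second cohomology group into an even lattice $\Lambda$, whose discriminant group is cyclic of order $2\tm$.

A \emph{polarization type} $T$ is the $\O(\Lambda)$-orbit of a primitive vector $h$ of square $2n>0$. The divisibility $\gamma$ of $h$ divides $2\tm$. The coarse moduli space $\cM_T$ can be disconnected, as Apostolov \cite{Apo} and Onorati \cite{Ono} discovered. Its components $\cM_\tau$ are indexed by the monodromy orbits $\tau\subset T$, and Song \cite[Proposition~3.4]{Song} showed that there are $\nu(\gamma)$ of them, where $\nu$ is the function recalled at the end of this introduction. The Torelli theorem \cite{Mar} provides maps
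\[
\cM_\tau\lhook\joinrel\longrightarrow\cP_\tau\longrightarrow\cP_T=\cP_\tau/G.
\]
The first is an open immersion into an orthogonal modular variety. The second is the quotient by a finite group, and its target depends only on $T$.

The complement of $\cM_\tau$ in $\cP_\tau$ consists of finitely many Heegner divisors. They were determined by Debarre--Macrì \cite{DM} for $\KKK^{[2]}$-type, and Song gave a numerical criterion for all $m$. He deduced two series of examples \cite[Proposition~5.1]{Song}. For $\KKK^{[144^a+1]}$-type, there are two components with different images in $\cP_T$. For $\KKK^{[6^a+1]}$-type, there is a component that is not $G$-invariant. This leaves open when these phenomena occur, and whether they reflect a difference between the varieties $\cM_\tau$ themselves. Put
\[
t\coloneqq 2\tm/\gamma,\qquad w\coloneqq\gcd(\gamma,t).
\]
We prove the following for both series.
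\begin{itemize}
\item For every $T$, the components of $\cM_T$ have exactly $\nu(w)$ distinct images in $\cP_T$, and each component has exactly $\nu(t)/\nu(w)$ translates under $G$. A congruence decides which components have the same image (Theorem~\ref{thm:images}).
\item For every $T$, \emph{all components of $\cM_T$ are isomorphic} (Theorem~\ref{thm:modular}). This includes the components in Song's first series.
\item For all but finitely many pairs $(m,T)$ with $\gamma\ne2\tm$, and for every component $\cM_{\tau'}$ of a moduli space with arbitrary invariants $(m',T')$,
\[
\cM_\tau\simeq\cM_{\tau'}\text{ as algebraic varieties}\iff (m,T)=(m',T').
\]
Moreover, every such isomorphism is induced by an isometry $h^\perp\simeq h'^\perp$ (Theorem~\ref{thm:main}). For $\gamma=2\tm$, the variety $\cM_\tau$ depends only on the lattice $h^\perp$, and it determines that lattice for all but finitely many lattices.
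\end{itemize}
For isomorphisms induced by isometries, the classification holds with no exception. The assertion that every isomorphism is of this form does have exceptions: in Section~\ref{sec:examples} we exhibit a moduli space with infinitely many automorphisms. We do not determine the finite exceptional set, and we do not know whether the displayed equivalence fails anywhere on it.

The isomorphisms come from exchanging the roles of $h$ and the Mukai vector. This exchange underlies the birational strange duality of Apostolov and of Barros--Beri--Brakkee--Flapan \cite[Proposition~3.9]{BBBF}. Birational actions of isometries of $h^\perp$ were studied by Rizzo \cite{Riz}. Here we also keep track of the omitted divisors, and we recover $m$ and $T$ from them. Passing to arbitrary isomorphisms takes two further arguments. Section~\ref{sec:large} supplies the auxiliary results needed when $h^\perp$ has large discriminant. This still leaves infinitely many moduli spaces, including infinitely many unirational ones \cite[Section~1.2]{BBBF}. In Section~\ref{sec:bounded} we show that for these, rigidity is forced by the large number of omitted divisors.

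\subsection*{Notation}
Let $\Sigma_r$ be the group of residues modulo $r$ that are congruent to $\pm1$ modulo each prime power dividing $r$. Its order is $2^{\trho(r)}$, where $\trho(r)$ counts the prime divisors of $r$ for $r$ odd and those of $r/2$ for $r$ even. We set
\[
\nu(r)\coloneqq|\Sigma_r/{\pm1}|=2^{\max(\trho(r)-1,0)}.
\]
For $r'\mid r$, the reduction $\Sigma_r\to\Sigma_{r'}$ is surjective. For an even lattice $L$, we write $D(L)=L^\vee/L$, and $\tO(L)$ for the kernel of $\chi\colon\O(L)\to\O(D(L))$. A superscript $+$ denotes the subgroup preserving the orientation of maximal positive subspaces. The hyperbolic plane is $U$. All varieties are complex.

\section{Setup}\label{sec:setup}
In this section, we describe $\cM_\tau$ in terms of the orthogonal of $h$ in the Mukai lattice. We use the gluing of discriminant forms \cite{Nik} and two facts about an even lattice $L$ containing $U^{\oplus2}$ (see \cite[Section~2]{Song}). The map $\chi$ is surjective. By \emph{Eichler's criterion}, the $\tSO^+(L)$-orbit of a primitive vector $y$ is determined by $y^2$ and by the class $y_*\in D(L)$ of $y/\operatorname{div}(y)$.

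Write $\Lambda=\Lambda_0\oplus\bZ\delta$, where $\Lambda_0$ is unimodular and contains $U^{\oplus3}$. The Mukai lattice is $\tL=\Lambda_0\oplus U$. If $u_1,u_2$ is a standard basis of the last summand, we take $v=u_1+\tm u_2$ and $\delta=u_1-\tm u_2$, so that $\Lambda=v^\perp$. We have $\O(D(\Lambda))=\Sigma_{2\tm}$. The monodromy group $\Mon(\Lambda)$ consists of the $g\in\O^+(\Lambda)$ with $\chi(g)=\pm1$, subject to $\chi(g)\det(g)=1$ for $\Kum_m$-type; see \cite[Theorem~3.1]{Song} for references.

Write $h=\gamma y+b\delta$ with $y\in\Lambda_0$ and $b$ prime to $\gamma$. Then $h_*=bt\delta_*$. For fixed $m,n,\gamma$, the type $T$ corresponds to the coset $\Sigma_\gamma b$ in $(\bZ/\gamma\bZ)^\times$, and $\tau$ corresponds to $\pm b$ \cite[Section~3]{Song}. Put
\[
L\coloneqq h^\perp\cap\Lambda,\qquad N\coloneqq h^\perp\cap\tL,\qquad P\coloneqq L^\perp\subset\tL .
\]
The lattice $L$ has signature $(2,20)$ or $(2,4)$, and it contains $U^{\oplus2}$ by Eichler's criterion. The vector $h_1=(h-bv)/\gamma$ lies in $\tL$ and projects to the primitive vector $h/\gamma$ of $\Lambda^\vee$. So $v,h_1$ is a basis of $P$, with Gram matrix
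\begin{equation}\label{eq:gram}
\begin{pmatrix}\gamma t&-bt\\-bt&2c\end{pmatrix},\qquad c\gamma^2=n+b^2\tm .
\end{equation}
In particular $|D(L)|=|D(P)|=4\tm n/\gamma^2$ (compare \cite[Proposition~3.6]{GHS10}), and $v/t$ is primitive in $P^\vee$. Let $\mu\in D(L)$ be the class glued to $v/t$. It has order $t$, and
\begin{equation}\label{eq:N}
N=\{\kappa+jv/t\mid j\in\bZ,\ \kappa\in L^\vee,\ [\kappa]=j\mu\}.
\end{equation}

Let $\Omega\subset\bP(L_\bC)$ be the connected period domain attached to $h$. Let $\Gamma\subset\O^+(L)$ be generated by $-1$ and the restriction of the stabilizer $\Mon(\Lambda,h)$. Then $\cP_\tau=\Omega/\Gamma$ and $\cP_T=\Omega/\O^+(\Lambda,h)$. We identify $\cM_\tau$ with its image in $\cP_\tau$.

Set $\varepsilon=1$ for $\KKK^{[m]}$-type and $\varepsilon=0$ for $\Kum_m$-type. A \emph{wall} is a hyperplane section $\kappa^\perp\subset\Omega$, where $\kappa^2<0$ and $\kappa\in L^\vee$ is the projection of a vector
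\begin{equation}\label{eq:wall}
s\in N\quad\text{with}\quad s^2\ge-2\varepsilon,\quad|(s,v)|\le v^2/2 .
\end{equation}
The description of the ample cone \cite{BM,BHT,Mon,Yos} gives the following; see \cite[Theorem~4.3 and Proposition~4.7]{Song}.

\begin{theorem}[Bayer--Macrì, Bayer--Hassett--Tschinkel, Mongardi, Yoshioka]
The complement $\cP_\tau\setminus\cM_\tau$ is the image of the union of the walls.
\end{theorem}

\begin{lemma}\label{lem:N}
The restriction of $\Mon(\Lambda,h)$ to $L$ consists of the restrictions of the $g\in\tO(N)$ such that $g(v)=\pm v$, $g(\Omega)=\Omega$ and, for $\Kum_m$-type, $\det g=1$. Hence $\Gamma$ and the walls depend only on the pair $(N,\pm v)$.
\end{lemma}
\begin{proof}
An isometry of $\Lambda$ extends to $\tL$ with $v\mapsto\pm v$ exactly when it acts by $\pm1$ on $D(\Lambda)$. The determinant of the extension is $\chi\cdot\det$. The isometries of $\tL$ fixing $h$ restrict to the group $\tO(N)$. This proves the first claim, and the second follows from \eqref{eq:wall}.
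\end{proof}

\section{Comparison of the images}\label{sec:images}
In this section, we list the walls and compare the images of the components of $\cM_T$. Let $|j|_t$ be the distance from $j$ to $t\bZ$, and put
\[
\beta(j)\coloneqq2\varepsilon+\frac\gamma t\,|j|_t^2 .
\]
By \eqref{eq:N} and \eqref{eq:wall}, the walls are the $\kappa^\perp$ with $[\kappa]=j\mu$ and $0<-\kappa^2\le\beta(j)$ for some $j$. For $x\in D(L)$, let $\Phi(x)$ be the maximum of $-\kappa^2$ over the \emph{primitive} $\kappa\in L^\vee$ of class $x$ for which $\kappa^\perp$ is a wall, and put $\Phi(x)=0$ if there is none. The function $\Phi$ depends only on $L$ and the set of walls.

\begin{lemma}\label{lem:Phi}
Let $\kappa\in L^\vee$ be primitive with $\kappa^2<0$. Let $a$ be the order of $[\kappa]$ modulo $\langle\mu\rangle$, and write $a[\kappa]=j\mu$. Then $\kappa^\perp$ is a wall if and only if $-a^2\kappa^2\le\beta(j)$. Consequently,
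\[
\Phi(j\mu)=\beta(j),\qquad\Phi(x)\le\tfrac14\max\beta\quad\text{for }x\notin\langle\mu\rangle .
\]
\end{lemma}
\begin{proof}
The multiples of $\kappa$ with class in $\langle\mu\rangle$ are the $ra\kappa$, and $\beta(rj)\le r^2\beta(j)$ for $r\ne0$. This gives the criterion, which is a variant of \cite[Proposition~4.4]{Song}, and the upper bounds on $\Phi$.

Write $L=U\oplus L_1$, with standard basis $e,f$ of $U$. The vectors $e+rf+\kappa_1$, with $r\in\bZ$ and $\kappa_1\in L_1^\vee$, are primitive in $L^\vee$. They realize every class, with every square allowed by the discriminant form. By \eqref{eq:N}, the square of $j\mu$ is $-\beta(j)$ modulo $2$, so $\Phi(j\mu)=\beta(j)$.
\end{proof}

\begin{remark}
By Eichler's criterion, the irreducible components of $\cP_\tau\setminus\cM_\tau$ correspond bijectively to the $\Gamma$-orbits of the pairs $([\kappa],\kappa^2)$ allowed by the lemma.
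\end{remark}

\begin{theorem}\label{thm:images}
Let $\psi\in\O^+(\Lambda)$, let $g=\chi(\psi)\in\Sigma_{2\tm}$, and let $\tau'$ be the monodromy orbit of $h'=\psi(h)$. Its invariant is $b'\equiv gb\pmod\gamma$, and every $\tau'\subset T$ arises in this way.
\begin{itemize}
\item[(i)] The isomorphism $\cP_\tau\to\cP_{\tau'}$ induced by $\psi$ maps $\cM_\tau$ onto $\cM_{\tau'}$ if and only if $g\equiv\pm1\pmod t$.
\item[(ii)] The images of $\cM_\tau$ and $\cM_{\tau'}$ in $\cP_T$ coincide if and only if $b'\equiv\pm b\pmod w$. So there are exactly $\nu(w)$ distinct images.
\item[(iii)] The subset $\cM_\tau\subset\cP_\tau$ has exactly $\nu(t)/\nu(w)$ translates under $G$.
\end{itemize}
\end{theorem}
\begin{proof}
By the surjectivity of $\chi$ and Eichler's criterion, any $g_1\in\Sigma_{2\tm}$ with $g_1b\equiv b'\pmod\gamma$ is induced by an isometry of $\Lambda$ taking $h$ to $h'$. We can choose it in $\O^+(\Lambda)$ by composing with $-1$ on a summand $U$ of $L$.

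The group $\langle\mu\rangle=(\Lambda^\vee\cap L_\bQ)/L$ embeds in $D(\Lambda)$. The image of $\mu$ is the class glued to $v/t$, which is independent of $h$. Therefore $\psi(\mu)=g\mu'$. If $g\equiv\pm1\pmod t$, then $\psi$ maps the walls onto the walls. Conversely, if it does, then $\beta(1)=\Phi(\mu)=\Phi'(g\mu')=\beta(g)$, so $g\equiv\pm1\pmod t$. This proves (i).

If $g\equiv\pm1\pmod w$, the Chinese remainder theorem gives $g_1\in\Sigma_{2\tm}$ with $g_1\equiv g\pmod\gamma$ and $g_1\equiv\pm1\pmod t$. The images then coincide by (i). Otherwise, put $j=t/w$, so that $\beta(gj)>\beta(j)$. Choose a primitive $\kappa\in L^\vee$ of class $gj\mu$ and square $-\beta(gj)$. This class has order $w$, so it is fixed by $\O^+(\Lambda,h)$, on which $\chi\equiv1\pmod\gamma$. All translates of $\kappa^\perp$ under this group are therefore walls, and the image of $\kappa^\perp$ in $\cP_T$ is disjoint from that of $\cM_\tau$. But $\psi(\kappa)$ has class $g^2j\mu'=j\mu'$, so it does not define a wall, by Lemma~\ref{lem:Phi}. Hence the image of $\cM_{\tau'}$ meets this divisor. This proves (ii).

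Finally, the image of $\O^+(\Lambda,h)$ in $\Sigma_t/{\pm1}$ is the kernel of the reduction to $\Sigma_w/{\pm1}$, again by the Chinese remainder theorem. So (iii) follows from (i).
\end{proof}

\section{Isomorphisms between components}\label{sec:iso}
We now allow isometries of $L$ that do not extend to $\Lambda$. From here on, primed symbols refer to an arbitrary second component, in either series and for any $m'\ge2$.

\begin{definition}
A birational map $\Omega/\Gamma\dashrightarrow\Omega'/\Gamma'$ is \emph{modular} if it is induced by an isometry $L\to L'$ that carries $\Omega$ to $\Omega'$ and $\Gamma$ to $\Gamma'$.
\end{definition}

Such a map restricts to an isomorphism $\cM_\tau\to\cM_{\tau'}$ exactly when it carries the walls onto the walls. The rank of $L$ distinguishes the two series.

\begin{theorem}\label{thm:modular}\leavevmode
\begin{itemize}
\item[(i)] Any two components of $\cM_T$ are related by a modular isomorphism.
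\item[(ii)] If $\gamma\ne2\tm$ and there is a modular isomorphism $\cM_\tau\to\cM_{\tau'}$, then $m=m'$ and $T=T'$.
\item[(iii)] If $\gamma=2\tm$, there is a modular isomorphism $\cM_\tau\to\cM_{\tau'}$ if and only if $\gamma'=2\tm'$ and $L\simeq L'$.
\end{itemize}
\end{theorem}
\begin{proof}
For (i), note that $N\simeq\Lambda_0\oplus\langle-2n\rangle$. Identify $D(N)$ with $\bZ/2n\bZ$ using the generator glued to $h/2n$. By \eqref{eq:N}, the vector $v$ has divisibility $\gamma$ in $N$. If $bb^*\equiv1\pmod\gamma$, then $(v-b^*h)/\gamma\in\tL$, so
\[
v_*=-b^*\cdot2n/\gamma\in D(N).
\]
For two components of $\cM_T$, the residues $b^*$ differ by an element of $\Sigma_\gamma$. The maps $\O(N)\to\Sigma_{2n}\to\Sigma_\gamma$ are surjective, so Eichler's criterion gives an isometry $(N,v)\simeq(N',v)$. After composing with $-1$ on a summand $U$ of $L$ if necessary, it takes $\Omega$ to $\Omega'$. We conclude by Lemma~\ref{lem:N}.

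Now let $\phi\colon L\to L'$ induce a modular isomorphism. It carries $\Phi$ to $\Phi'$. By Lemma~\ref{lem:Phi}, the function $\Phi$ attains its maximum at $0$ if and only if $t=1$. In that case $N=L\oplus\bZ v$. For $\KKK^{[m]}$-type we then have $\Gamma=\pm\tO^+(L)$, and the walls are given by the $(-2)$-vectors of $L$. For $\Kum_m$-type we have $\Gamma=\pm\tSO^+(L)$, and there are no walls. This proves (iii).

For (ii), we thus have $t,t'\ge2$. Let $A\subset D(L)$ be generated by the classes $x$ with $\Phi(x)>\frac14\max\Phi$. By Lemma~\ref{lem:Phi}, we have $A\subset\langle\mu\rangle$ and $\lfloor t/2\rfloor\mu\in A$. If $t\ge4$ is even, then also $(t/2-1)\mu\in A$, unless $\varepsilon=0$ and $t=4$. Hence $A=\langle\mu\rangle$, except that $A=\langle2\mu\rangle$ when $(\varepsilon,t)=(0,4)$.

This exception can be recognized from $\Phi$. Indeed, if $\varepsilon=0$ and $|A|=2$, then $t\in\{2,4\}$, and the generator of $A$ is glued to $v/2$. By \eqref{eq:gram} we have $P\subset2P^\vee$, so this generator lies in $2D(L)$ if and only if $v/4\in P^\vee$, that is, $t=4$.

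\medskip
\noindent\textbf{Case $(\varepsilon,t)\ne(0,4)$:}
Here $t=|A|$, the classes $\pm\mu$ are the points where $\Phi$ is smallest on $A\setminus\{0\}$, and $\gamma=t(\Phi(\mu)-2\varepsilon)$. So $\phi(\mu)=\pm\mu'$, and the numbers $t$, $\gamma$, $\tm=\gamma t/2$ and $n=\gamma^2|D(L)|/4\tm$ agree for the two components. By \eqref{eq:N}, the isometry $\phi$ extends to $(N,v)\simeq(N',\pm v)$. The formula for $v_*$ gives $b'\in\Sigma_\gamma b$, so $T=T'$.

\medskip
\noindent\textbf{Case $(\varepsilon,t)=(0,4)$:}
Here $\gamma=\max\Phi$, so $\gamma$, $\tm=2\gamma$ and $n$ again agree. By \eqref{eq:gram},
\[
2(b^2-b'^2)=\gamma(c-c').
\]
If $\gamma$ is odd, then $b^2\equiv b'^2\pmod\gamma$, so $b'\in\Sigma_\gamma b$. Suppose that $\gamma$ is even. The elements of order $2$ in $D(P)$ other than $v/2$ are $h_1/2$ and $(v+h_1)/2$, and both have square $c/2$ modulo $2$. Thus $c\equiv c'\pmod4$ and $b^2\equiv b'^2\pmod{2\gamma}$, which again gives $b'\in\Sigma_\gamma b$.
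\end{proof}

\begin{corollary}\label{cor:aut}
Suppose that $t\ge3$ and $(\varepsilon,t)\ne(0,4)$. The modular automorphisms of $\cM_\tau$ form an elementary abelian $2$-group. Its order is $2\nu(2n)/\nu(\gamma)$ for $\Kum_m$-type with $n>1$, and $\nu(2n)/\nu(\gamma)$ otherwise.
\end{corollary}
\begin{proof}
By the proof above, they are induced by the group of $g\in\O(N)$ with $g(v)=\pm v$ and $g(\Omega)=\Omega$. This group acts faithfully on $L$, since $\mu\ne-\mu$. Its image under $\chi$ is $S=\{a\in\Sigma_{2n}\mid a\equiv\pm1\bmod\gamma\}$, and it contains reflections with $\chi=1$. By Lemma~\ref{lem:N}, its quotient by $\Gamma$ is $S/{\pm1}$ for $\KKK^{[m]}$-type and $(S\times\{\pm1\})/(-1,-1)$ for $\Kum_m$-type.
\end{proof}

\section{Period spaces of large discriminant}\label{sec:large}
In this section, we show that isomorphisms are modular when $|D(L)|$ is large. We will also need information on Heegner divisors, so we work with a slightly wider class of quotients. Fix $d\ge3$.

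\begin{definition}
A pair $(L,\Gamma)$ is \emph{admissible} if $L$ is an even lattice of signature $(2,d)$ containing $U$, if $\pm\tSO^+(L)\subset\Gamma\subset\O^+(L)$, and if $\chi(\Gamma)$ embeds in $(\bZ/2\bZ)^3$.
\end{definition}

The pairs of Section~\ref{sec:setup} are admissible, because the elements of $\Gamma$ extend to $\tL$ and act by signs on $v$ and $h$. For a primitive $\kappa\in L^\vee$ of negative square, the corresponding Heegner divisor of $\cP_\tau$ is birational to the quotient attached to $\kappa^\perp\cap L$ and the stabilizer of $\pm\kappa$. This pair is admissible too: the lattice contains $U$ by Eichler's criterion, and the group acts by signs on $v,h,\kappa$. Its discriminant is $|\kappa^2|\cdot|D(L)|$.

Write $\cP=\Omega/\Gamma$, let $\oP$ be the Baily--Borel compactification, and let $\cP^\circ$ be the image of the points with stabilizer $\pm1$. Let $\lambda$ be the ample $\bQ$-line bundle of modular forms of weight one. The number $\lambda^d$ is a fixed multiple of $\vol(\cP)$ \cite{Mum}. A point of $\Omega$ is \emph{$R$-thin} if some element of $\Gamma\setminus\{\pm1\}$ moves it by at most $R$.

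\begin{lemma}\label{lem:thin}
Along a sequence of admissible pairs, $|D(L)|\to\infty$ if and only if $\vol(\cP)\to\infty$. In that case, for every $R$, the proportion of the volume of $\cP$ that is $R$-thin tends to $0$.
\end{lemma}
\begin{proof}
There are finitely many pairs of bounded discriminant. Conversely, let $\Gamma^0$ be the intersection of $\Gamma/{\pm1}$ with the identity component of $\Aut(\Omega)$; it has index at most $2$. If the volume is bounded, the groups $\Gamma^0$ fall into finitely many conjugacy classes \cite{Wang}. Each acts absolutely irreducibly, so it preserves finitely many lattices up to scaling, by the Jordan--Zassenhaus theorem. The condition $U\subset L$ fixes the scaling.

For the groups $\Gamma^0$, the last assertion is \cite[Theorem~1.5]{7s}, which applies to any sequence of pairwise non-conjugate lattices in a connected center-free simple Lie group of rank at least $2$. Consider then any weak limit of the laws of a random conjugate of $\Gamma/{\pm1}$. It is carried by subgroups meeting the identity component trivially, hence of order at most $2$. A conjugation-invariant finite measure on $\Aut(\Omega)$ is carried by the identity, by Poincaré recurrence for conjugation by unipotent elements. So the limit is trivial, which proves the assertion for $\Gamma$.
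\end{proof}

The next proof counts conditions on modular forms in the manner of Tai \cite{Tai}, Gritsenko--Hulek--Sankaran \cite{GHS08} and Ma \cite{Ma}. We bound their number by the volume of the thin part.

\begin{proposition}\label{prop:form}
Let $a>0$. If $|D(L)|$ is large enough in terms of $a$ and $d$, there is a non-zero section $F$ of some $\lambda^k$, with $k>0$, that has the following property. If $\varphi\colon\Delta\to\oP$ is a holomorphic disc with $\varphi(\Delta^*)\subset\cP^\circ$ and with non-trivial monodromy in $\Gamma/{\pm1}$, then $\varphi^*F$ vanishes to order at least $ak$ at $0$.
\end{proposition}
\begin{proof}
Here \emph{bounded} means bounded in terms of $a$ and $d$, and $C$ denotes such a bound. Finite groups of automorphisms of a lattice of rank at most $d+2$ have bounded order. Put $\Gamma_0=\tSO^+(L)$, which has bounded index in $\Gamma$.

For $x\in\Omega$, let $\|\cdot\|_x$ be the Euclidean norm on $L_\bR$ obtained by changing the sign of the form on the orthogonal of the positive plane of $x$. It satisfies $|(y,y')|\le\|y\|_x\|y'\|_x$. Call $x$ \emph{tame} if $\|y\|_x\ge1/C$ for all non-zero $y\in L$. At a tame point, $L$ has boundedly many vectors of bounded norm, and so does $L\otimes L$, as one sees in a reduced basis. Since $g-1\in L\otimes L$ for $g\in\Gamma_0$, boundedly many elements of $\Gamma$ move a tame point by a bounded distance.

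For a primitive isotropic $e\in L$, put $L_e=e^\perp/e$. The domain $\Omega$ is the tube of points $z=u+is\eta$, where $u\in L_e\otimes\bR$, $s>0$, and $\eta$ is a unit vector of the positive cone. The invariant volume is proportional to $s^{-d-1}du\,ds\,d\eta$. We have $\|e\|_z=\sqrt2/s$, and the induced norm on $L_e$ is given by $\|y\|^2=2(y,\eta)^2-y^2$. The elements of $\Gamma_0$ acting trivially on $e$ and $L_e$ are exactly the translations by $L_e$, because some vector of $L^\vee$ pairs to $1$ with $e$. Let $L_e^+$ be the set of non-zero vectors of $L_e$ in the closed positive cone. A cusp form of weight $k$ for $\Gamma_0$ has an expansion $\sum c_\ell\exp(2\pi i(\ell,z))$, where $\ell\in L_e^\vee$ lies in the open cone. We impose the following conditions.
\begin{itemize}
\item[(a)] The form vanishes to order at least $ak$ along the fixed locus $Z\subset\Omega$ of each $g\in\Gamma\setminus\{\pm1\}$.
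\item[(b)] For each $e$, we have $c_\ell=0$ whenever $(\ell,y)<ak$ for an isotropic $y\in L_e^+$.
\item[(c)] The same holds for non-isotropic $y\in L_e^+$.
\end{itemize}
These are indexed respectively by the loci $Z$, the primitive isotropic planes $J\subset L$, and the vectors $e$. There are finitely many $\Gamma_0$-orbits of indices. To each index $\iota$, with stabilizer $\Gamma_{0,\iota}$, we will attach equivariantly a set $A_\iota$ of $C$-thin points. Every point will lie in boundedly many of these sets, and $\iota$ will impose at most
\begin{equation}\label{eq:cost}
\big(C\vol(A_\iota/\Gamma_{0,\iota})+o(1)\big)k^d
\end{equation}
linear conditions as $k\to\infty$.

\medskip
\noindent\textbf{Case (a):}
Let $\xi$ be the eigenvalue of $g$ on the lines parametrized by $Z$. Let $L_Z\subset L$ be the kernel of the minimal polynomial of $\xi$ evaluated at $g$. It is the smallest primitive sublattice whose complex span contains $Z$, and $L_Z^\perp$ is negative definite. The stabilizer $\Gamma_Z$ of $Z$ in $\tSO^+(L_Z)$ is the subgroup of $\Gamma_{0,Z}$ acting trivially on $L_Z^\perp$, so it has bounded index. If $r$ is the order of $g$, then $r$ times the projection to $L_Z$ lies in $\bZ[g]$. Hence
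\[
rL\subset L_Z\oplus L_Z^\perp,\qquad r(g^2-1)L_Z^\vee\subset L_Z,
\]
where the second inclusion uses $\chi(g^2)=1$. If $\xi\ne\pm1$, it bounds the discriminant of $L_Z$, so $(L_Z,g|_{L_Z})$ belongs to a finite list of isomorphism classes depending only on $d$.

For at least half of the volume of $Z/\Gamma_Z$, the lattice $L_Z$ has no non-zero vector shorter than $1/C$. This is clear for the finite list, and also if $L_Z$ is definite. In the remaining cases, $\SO(L_Z\otimes\bR)^0$ acts irreducibly and is generated by the conjugates of a unipotent one-parameter subgroup. Dani's theorem \cite{Dani} says that if a unipotent flow preserves no proper rational subspace of a lattice of covolume at least $1$, then the shortest vector has length at least $1/C$ for a set of times of lower density at least $1/2$, with $C$ depending only on the rank. It applies to almost every orbit, and Birkhoff's theorem gives the claim.

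Let $A_Z$ be the $1$-neighbourhood in $\Omega$ of this part of $Z$. It is tame, and $g$ moves its points by at most $2$, so these sets have bounded overlap. Moreover $\vol(Z/\Gamma_Z)\le C\vol(A_Z/\Gamma_{0,Z})$.

The leading Taylor term of a cusp form along $Z$, if of order $j$, is a $\Gamma_Z$-invariant section of $\lambda^k\otimes\Sym^j\cN_Z^\vee$ of finite supremum norm, where $\cN_Z$ is the normal bundle. If $\xi=\pm1$, then $\cN_Z^\vee=\lambda\otimes L_Z^\perp$. By proportionality \cite{Mum}, the total dimension for $j<ak$ is at most $(C\vol(Z/\Gamma_Z)+o(1))k^d$. If $\xi\ne\pm1$, these sections extend to Mumford's canonical extensions on a compactified neat cover. They become sections of line bundles on a projective bundle of dimension $d-1$, so the total dimension is $O(k^d)$. The constant is uniform, and $\vol(Z/\Gamma_Z)$ is bounded below, because the list is finite. This proves \eqref{eq:cost}.

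\medskip
\noindent\textbf{Case (b):}
Let $e,y_0$ be a basis of $J$ with $y_0\in L_e^+$. Put $K=J^\perp/J$, and let $i_J$ be the index of the image of $\Gamma_{0,J}$ in $\SL(J)$. Write $z=z_0y_0+z_1y_1+\zeta$, where $y_1\in L_e\otimes\bQ$ is isotropic with $(y_0,y_1)=1$, and $\zeta\in K_\bC$. Condition (b) asks that $\phi_j=0$ for $j<ak$ in the Fourier--Jacobi expansion $\sum_{j\ge1}\phi_j(z_1,\zeta)\exp(2\pi ijz_0)$.

Expand a non-zero $\phi_j$ at a fixed non-elliptic value of $z_1$. Its leading coefficient is a theta function on $K_\bC/(K+z_1K)$, in a space of dimension $j^{d-2}|D(K)|$. Its order of vanishing is at most $ki_J/12$. Indeed, for a suitable $\zeta\in K_\bQ$, the function $\phi_j(\cdot,\zeta)$ is a non-zero cusp form of weight $k$ for a subgroup of finite index. It vanishes to at least that order on the whole $\Gamma_{0,J}$-orbit of $z_1$, and the valence formula applies. So $J$ imposes at most $Ci_J|D(K)|k^d$ conditions.

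Let $A_J$ be the set of points at which $J$ has covolume in $[1,2]$ and no non-zero vector shorter than $1/2$. There, $J$ has a basis of bounded norm. So the translation by $y_0$ has bounded displacement, and vectors outside $J^\perp$ have norm at least $1/C$. Vectors of $J^\perp\setminus J$ are non-isotropic. Thus $A_J$ is thin and tame, and these sets have bounded overlap.

The covolume of $J$ is $1/\varrho$, where $\varrho=(\Im z)^2/(2\Im z_1)$. The subgroup of $\Gamma_0$ acting trivially on $J$ and $K$ is an extension of the translations of $\zeta$ by $K+z_1K$ by those of $z_0$ by $\bZ$. Integrating over its fundamental domain leaves a constant multiple of the measure
\[
|D(K)|\cdot\varrho^{-d}d\varrho\cdot(\Im z_1)^{-2}|dz_1|^2 .
\]
As $\O(K)$ has bounded order, we get $i_J|D(K)|\le C\vol(A_J/\Gamma_{0,J})$, as required.

\medskip
\noindent\textbf{Case (c):}
Put $\theta(\eta)=\min_{y\in L_e^+}(y,\eta)$. The set $\{\theta\ge1\}$ avoids a horoball at each cusp of the hyperbolic space, so it is compact modulo $\Gamma_{0,e}$. Once (b) is imposed, the remaining $\ell=s\eta$ satisfy $s<ak/\theta(\eta)$, and the minimum defining $\theta(\eta)$ is attained at a non-isotropic vector, so that $\theta(\eta)\ge\sqrt2$. Each orbit of such $\ell$ gives one condition. Counting lattice points, there are at most $(CI_e+o(1))k^d$ of them, where
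\[
I_e=|D(L_e)|^{1/2}\int_{\{\theta\ge1\}/\Gamma_{0,e}}\theta^{-d}\,d\eta .
\]
Let $A_e=\{u+is\eta\mid1\le\theta(\eta)\le s\le2\theta(\eta)\}$. Its volume modulo $\Gamma_{0,e}$ is a constant multiple of $I_e$. Translation by a vector realizing $\theta(\eta)$ has bounded displacement, so $A_e$ is thin. On $A_e$ we have $\|e\|_z\le\sqrt2$, and every isotropic vector outside $\bZ e$ has norm at least $\theta(\eta)/\sqrt2$. So a point of $A_e$ with $\theta(\eta)>2$ lies only in $A_{\pm e}$, and a point with $\theta(\eta)\le2$ is tame. The overlap is again bounded.

\medskip
By \eqref{eq:cost}, the total number of conditions is at most $(CV+o(1))k^d$, where $V$ is the volume of the $C$-thin part of $\Omega/\Gamma_0$. For $k$ sufficiently divisible, the dimension of the space of cusp forms is asymptotic to a fixed multiple of $\vol(\Omega/\Gamma_0)k^d$. By Lemma~\ref{lem:thin}, a non-zero solution exists when $|D(L)|$ is large. A power $F$ of the product of its $\Gamma$-translates is a section on $\oP$, and it satisfies (a)--(c) for its own weight, which we again call $k$.

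Now let $\varphi$ be as in the statement. If its monodromy has finite order, then after a base change of bounded degree it lifts to $\Omega$ and sends $0$ to a fixed locus. Otherwise, by the monodromy and nilpotent orbit theorems \cite{Sch}, after such a base change it lifts in some tube domain to
\[
q\longmapsto\frac{\log q}{2\pi i}\,y+(\text{a holomorphic function of }q),\qquad y\in L_e^+,
\]
and the standard frame of the tube domain generates $\varphi^*\lambda^k$. In both cases, (a)--(c) show that $\varphi^*F$ vanishes to order at least $ak/C_0$, with $C_0$ depending only on $d$. It remains to replace $a$ by $C_0a$.
\end{proof}

Let $\varphi\colon Y\to\oP$ be a dominant morphism from a smooth variety of dimension $d$. Let $B$ be the sum of the prime divisors of $Y$ with non-trivial local monodromy. At a general point of any other divisor, $\varphi$ lifts holomorphically to the bounded domain $\Omega$. Along a component $\{q=0\}$ of $B$, the Schwarz lemma gives $\|d\varphi\|=O(1/|q|)$, and the norms of local generators of $\varphi^*\lambda^k$ have logarithmic growth. So an invariant covariant tensor of order $r$, twisted by the appropriate power of $\lambda$, pulls back with poles bounded by $rB$. Apply this to $K_\Omega\simeq\lambda^d$. With Proposition~\ref{prop:form}, we obtain
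\begin{equation}\label{eq:ineq}
aB\le\varphi^*\lambda,\qquad d\,\varphi^*\lambda\le K_Y+dB,
\end{equation}
where $\le$ means that the difference is $\bQ$-linearly equivalent to an effective divisor.

\begin{corollary}\label{cor:heegner}
In a fixed $\cP_\tau$, only finitely many irreducible Heegner divisors are ruled, and only finitely many lie in any given birational class.
\end{corollary}
\begin{proof}
By Eichler's criterion, finitely many have bounded discriminant. For the others, apply \eqref{eq:ineq} with $a=2$ to a resolution. They are of general type, and their canonical volumes tend to infinity by Lemma~\ref{lem:thin}.
\end{proof}

The cotangent bundle of $\Omega$ is $\lambda\otimes W$, where $W=\lambda^\perp/\lambda$ carries a non-degenerate quadratic form. Thus
\[
\Sym^2T_\Omega^\vee=\lambda^2\otimes(\cO\oplus\cE),
\]
where $\cE$ is the trace-free part of $\Sym^2W$. The first summand is the conformal structure of the quadric. On a neat quotient $X$ of $\Omega$, define the degree of a divisor class $D$ by $\deg D=D\cdot\lambda^{d-1}/\lambda^d$. This makes sense because the Baily--Borel boundary has codimension at least $2$.

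\begin{lemma}\label{lem:gap}
There is $c_d>0$, depending only on $d$, such that every saturated algebraic subsheaf $\cN\subset\cE$ of rank one on $X$ has $\deg\cN\le-c_d$.
\end{lemma}
\begin{proof}
Let $\omega$ be the Chern form of $\lambda$. Outside codimension $2$, the bundle $\cQ=\cN^\vee\otimes\lambda^2$ is a quotient of $\Sym^2T_X^\vee$. The metric of the latter is Griffiths semipositive, and has logarithmic growth on its canonical extension \cite{Mum}. So on a blow-up of a toroidal compactification, $\cQ$ extends to a quotient line bundle whose curvature is a positive current with zero Lelong numbers; in particular it is nef. For positive currents in nef classes that are smooth on a Zariski open set, the integral of their product over that set is at most the intersection number \cite[Section~1]{BEGZ}. Since $\int_X\omega^d=\lambda^d$, we get
\[
\lambda^d\deg\cN\le\int_Xc_1(\cN)\wedge\omega^{d-1}=-c\int_X|\nabla\Pi|^2\omega^d .
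\]
Here $\Pi$ is the orthogonal projection onto $\cN$, and $c>0$ depends only on $d$. The equality is the Chern--Weil formula, as the mean curvature of $\cE$ vanishes.

In particular $\Pi$ is locally of Sobolev class $W^{1,2}$. On a unit ball of $\Omega$, the energy of such a rank one projection has a positive lower bound. Otherwise, Rellich's theorem would produce a parallel rank one projection, whereas the holonomy group $\SO(d)$ acts irreducibly on $\cE$. Averaging this bound over the centre of the ball in $X$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $f\colon\cP_\tau\dashrightarrow\cP_{\tau'}$ be birational. If a local lift of $f$ to the period domains is the restriction of a projective linear map, then $f$ is modular.
\end{lemma}
\begin{proof}
The map $f$ is an isomorphism between Zariski open subsets of $\cP_\tau^\circ$ and $\cP_{\tau'}^\circ$. Their preimages in $\Omega$ and $\Omega'$ are connected and dense. By analytic continuation, the linear map identifies these preimages, and hence it identifies $\Omega$ with $\Omega'$. It is therefore given by a real isometry $\phi$, and $\phi\Gamma\phi^{-1}=\Gamma'$.

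It remains to recover $L$ from $\Gamma$. View $x\otimes y$ as the endomorphism $z\mapsto(y,z)x$, so that $L\otimes L$ consists of the endomorphisms taking $L^\vee$ into $L$. Put $x\wedge y=x\otimes y-y\otimes x$. Let $R$ be the ring of endomorphisms generated by $\Gamma$, and let $I$ be its two-sided ideal generated by commutators. As $\chi(\Gamma)$ is abelian, $I\subset L\otimes L$.

Let $e,f$ and $e_2,f_2$ be standard bases of two orthogonal copies of $U$ in $L$. The Eichler transvections show that $y\wedge e-\frac12y^2e\otimes e\in R$ for $y\in\langle e,f\rangle^\perp$. Then $e\otimes e=(e\wedge e_2)(f_2\wedge e)$ lies in $R$, and likewise $f\otimes f$. Hence so do $e\otimes f$, $f\otimes e$ and $y\wedge e$, as well as
\[
(y\wedge e)(f\otimes e)=y\otimes e,\qquad(f\otimes f)(e\wedge y)=f\otimes y .
\]
Taking products gives $L\otimes L\subset R$. Finally, $e\otimes e=[e\otimes f,e\otimes e]$ and $x\otimes y=(x\otimes f)(e\otimes e)(f\otimes y)$, so $I=L\otimes L$.

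Thus $\phi(L)\otimes\phi(L)=L'\otimes L'$. The lattices $\phi(L)$ and $L'$ are then homothetic and of the same covolume, so they are equal.
\end{proof}

\begin{proposition}\label{prop:large}
If $|D(L)|$ is larger than an absolute constant, then every isomorphism $f\colon\cM_\tau\to\cM_{\tau'}$ is modular.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:thin}, after replacing $f$ by its inverse if necessary, we may assume that $\vol(\cP_{\tau'})\ge\vol(\cP_\tau)$ and that Proposition~\ref{prop:form} holds for $\cP_{\tau'}$ with some $a>1+2/c_d$. Let $X$ be a neat cover of $\cP_\tau$. The map $f$ induces a morphism $\varphi\colon Y\to\oP_{\tau'}$, where $X\setminus Y$ has codimension at least $2$. Put $\alpha=\deg\varphi^*\lambda'$. The Khovanskii--Teissier inequality gives $\alpha\ge1$. As $\deg K_X=d$, the inequalities \eqref{eq:ineq} give $a\deg B\le\alpha\le1+\deg B$. Hence $\deg B\le1/(a-1)$.

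Pull back the conformal structure $\lambda'^2\subset\Sym^2T^\vee_{\Omega'}$ and project it to $\lambda^2\otimes\cE$. The poles are bounded by $2B$. If the projection is non-zero, it defines a saturated rank one subsheaf $\cN\subset\cE$ with
\[
\deg\cN\ge2\alpha-2\deg B-2\ge-\frac2{a-1}>-c_d ,
\]
contradicting Lemma~\ref{lem:gap}. So the local lifts of $f$ are conformal. By Liouville's theorem for quadrics of dimension at least $3$ (see \cite{KO}), they are projective linear, and Lemma~\ref{lem:linear} applies.
\end{proof}

\section{Classification of the components}\label{sec:bounded}
We now deal with bounded discriminant, which occurs for arbitrarily large $m$, and complete the classification.

\begin{theorem}\label{thm:main}
There exist a finite set of pairs $(m,T)$ and a constant $n_0$ with the following property. Suppose that either
\begin{itemize}
\item[(i)] $\gamma\ne2\tm$ and $(m,T)$ is not in this set, or
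\item[(ii)] $\gamma=2\tm$ and $n\ge n_0\tm$.
\end{itemize}
Then every isomorphism of varieties from $\cM_\tau$ to any component $\cM_{\tau'}$ is modular. In case \textup{(i)}, such an isomorphism exists if and only if $(m',T')=(m,T)$. In case \textup{(ii)}, it exists if and only if $\gamma'=2\tm'$ and $L'\simeq L$. The components covered by neither case form finitely many isomorphism classes.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:modular}, it suffices to prove the first assertion. In case (ii) we have $|D(L)|=n/\tm$, so it follows from Proposition~\ref{prop:large}.

Suppose that there are non-modular isomorphisms $f_i\colon\cM_{\tau_i}\to\cM_{\tau_i'}$ for infinitely many distinct pairs $(m_i,T_i)$ with $t_i\ge2$. By Proposition~\ref{prop:large}, the discriminants on both sides are bounded. Passing to a subsequence, we may assume that $(L,\Omega,\Gamma,\mu)$ and $(L',\Omega',\Gamma')$ are constant. We then have isomorphisms
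\[
f_i\colon\cP\setminus H_i\longrightarrow\cP'\setminus H_i',
\]
where $H_i$ and $H_i'$ are unions of Heegner divisors. The order $t$ of $\mu$ is constant. As $t$, $\gamma$ and $|D(L)|$ determine $m$ and $n$, we must have $\gamma_i\to\infty$, and so $\beta_i(1)\to\infty$.

Let $\cW$ be the set of irreducible Heegner divisors defined by negative vectors of class $\mu$. Each of them lies in $H_i$ for $i$ large. A coset of $L$ is dense in $\bP(L_\bR)$, whereas a $\Gamma$-orbit of rational negative lines is closed and discrete among negative lines. Hence:
\begin{itemize}
\item[$(*)$] even after removing finitely many members of $\cW$, the remaining hyperplanes are dense among the hyperplanes $y^\perp$ with $y\in L_\bR$ and $y^2<0$.
\end{itemize}

\medskip
\noindent\textbf{Step 1: units.}
For a finite union $S$ of prime divisors of $\cP$, let $\mathcal U_S$ be the group of units on $\cP\setminus S$. It is finitely generated modulo $\bC^\times$. Let $V_S$ be the space of rational vector fields $\xi$ such that $\xi(u)/u$ is constant for all $u\in\mathcal U_S$.

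Since $\Gamma$ has property (T), the variety $\cP$ has irregularity zero, and its class group has finite rank. So all but finitely many members of $\cW$ occur in the divisor of a function whose zeros and poles all lie in $\cW$. A vector field that lies in $V_S$ for every $S$ made of members of $\cW$ is therefore tangent to almost all of them. By $(*)$, its local lifts are tangent to every real hyperplane, so it vanishes. In particular, for $S$ large, no non-zero vector field annihilates $\mathcal U_S$, because such fields form a finite-dimensional space over $\bC(\cP)$. Then $V_S$ is finite-dimensional over $\bC$, and enlarging $S$ again gives $V_S=0$. Fix such an $S$, made of members of $\cW$.

We claim that for any $S_1\supset S$, only finitely many birational automorphisms of $\cP$ preserve $\mathcal U_{S_1}$. Let $A$ be the spectrum of the algebra generated by $\mathcal U_{S_1}$, a closed subvariety of a torus. As $V_{S_1}=0$, the extension $\bC(\cP)/\bC(A)$ is finite, and the stabilizer of $A$ in the torus is finite. By Iitaka's theorems, a subvariety of a torus with finite stabilizer is of logarithmic general type \cite{Ii76}, and so it has finitely many automorphisms \cite[Chapter~11]{Ii82}. The claim follows.

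\medskip
\noindent\textbf{Step 2: reduction to a single map.}
Fix resolutions $Y$ and $Y'$ of $\oP$ and $\oP'$. Let $\cB$ consist of the birational classes of all ruled varieties, of the components of $S$, and of the exceptional divisors of these resolutions. Let $S_i\subset H_i$ and $S_i'\subset H_i'$ be the unions of the components belonging to $\cB$. By Corollary~\ref{cor:heegner}, we may pass to a subsequence for which $S_i=S_1\supset S$ and $S_i'=S_1'$ for all $i$.

Let $E$ be a component of $H_i$ that is not in $S_1$. It is not ruled, so by Abhyankar's lemma $f_i$ maps it birationally to a divisor of $Y'$. This divisor is not in $\cB$, so it is a divisor of $\cP'$. It cannot meet $\cP'\setminus H_i'$, so it is a component of $H_i'$ that is not in $S_1'$. The same argument applies to $f_i^{-1}$. Hence $f_i$ is an isomorphism in codimension one between the normal varieties $\cP\setminus S_1$ and $\cP'\setminus S_1'$, and $f_1^{-1}f_i$ preserves $\mathcal U_{S_1}$. By Step~1, we may assume that all $f_i$ are the same birational map $f$. It sends all but finitely many members of $\cW$ to Heegner divisors.

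\medskip
\noindent\textbf{Step 3: linearity.}
Lift $f$ to an open embedding of a small metric ball $O\subset\Omega$ into $\Omega'$. By $(*)$ and the compactness of $\bP(L'_\bR)$, the lift maps every real hyperplane section of $O$ into a real hyperplane. Let $x\colon O\to L_\bC$ and $x'\colon O\to L'_\bC$ be holomorphic representatives of the inclusion and of the lift.

Fix $p\in O$ and a basis $y_1,\dots,y_d$ of its real orthogonal $p^\perp\subset L_\bR$. The functions $\ell_j=(y_j,x)$ are coordinates at $p$. Each hypersurface $\ell_j=0$ is also defined by a complex multiple $\ell_j'$ of a real linear form in $x'$. We normalize it so that $\ell_j'=u_j\ell_j$ with $u_j(p)=1$. For $r\in\bR$, the hypersurface $\ell_1+r\ell_j=0$ is defined by a linear combination of $\ell_1',\dots,\ell_d'$. Comparing differentials at $p$, this combination is $\ell_1'+r\ell_j'$. So $u_1=u_j$ on infinitely many hypersurfaces through $p$, and hence identically. We obtain a meromorphic function $u_p$ on $O$ such that $u_p\cdot(y,x)$ is linear in $x'$ for all $y\in p^\perp$.

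For a general $p_1\in O$, we have $p^\perp+p_1^\perp=L_\bR$, and there is a non-zero $y\in p^\perp\cap p_1^\perp$. The linear forms $u_p\cdot(y,x)$ and $u_{p_1}\cdot(y,x)$ in $x'$ define the same hyperplane, so $u_p/u_{p_1}$ is constant. Thus $u_px$ is a linear function of $x'$. By Lemma~\ref{lem:linear}, the map $f$ is modular, a contradiction.
\end{proof}

In particular, Corollary~\ref{cor:aut} computes the full automorphism group of the variety $\cM_\tau$ in all but finitely many of the cases it covers.

\section{Two examples}\label{sec:examples}
We finish with the smallest case in which the images differ, and with a case showing that the exceptional set in Theorem~\ref{thm:main} is not empty.

\begin{proposition}\leavevmode
\begin{itemize}
\item[(i)] The smallest $m$ for which two components of some $\cM_T$ have different images in $\cP_T$ is $73$ for $\KKK^{[m]}$-type and $71$ for $\Kum_m$-type. In both cases, square $144$ and divisibility $12$ give two isomorphic components with different images.
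\item[(ii)] For $\Kum_2$-type, square $2$ and divisibility $2$, the moduli space is the quotient of $\bA^4$ by a diagonal action of $\bZ/9\bZ$. It has infinitely many non-modular automorphisms.
\end{itemize}
\end{proposition}
\begin{proof}
For (i), the inequality $\nu(w)>1$ forces $w\ge12$. Since $w^2\mid2\tm$, we get $\tm\ge72$. For $\tm=n=72$ and $\gamma=12$, the number $c=(1+b^2)/2$ in \eqref{eq:gram} is an integer for every $b$ prime to $12$, and $h=12(e+cf)+b\delta$ realizes these invariants, where $e,f$ span a copy of $U$ in $\Lambda_0$. There is one polarization type, with the two components $b=\pm1$ and $b=\pm5$. As $w=12$, we conclude by Theorems~\ref{thm:images} and~\ref{thm:modular}.

For (ii), we have $L=U^{\oplus2}\oplus A_2(-1)$ and $t=3$. The walls are the $\kappa^\perp$ with $\kappa\in L^\vee$ and $\kappa^2=-2/3$. As $\gamma=2$, the group $\Mon(\Lambda,h)$ contains an element of determinant $-1$, so $\Gamma=\O^+(L)=\pm\tO^+(L)$. By Dern--Krieg \cite{DK} (see also \cite{WW}), the modular forms for $\tO^+(L)$ form a polynomial ring with generators of weights $4,6,9,10,12$, and the generator $F_9$ of weight $9$ is a cusp form. So $\oP_\tau=\bP(4,6,9,10,12)$.

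For a wall $\kappa^\perp$, the negative of the reflection in $\kappa$ lies in $\tO^+(L)$ and acts by $-1$ on $\kappa^\perp$. Hence $F_9$ vanishes on the wall. The zero locus of $F_9$ is irreducible and contains the boundary, so
\[
\cM_\tau=\{F_9\ne0\}\simeq\bA^4/(\bZ/9\bZ).
\]
A four-dimensional torus acts faithfully on this variety, whereas the modular automorphisms are trivial by Corollary~\ref{cor:aut}.
\end{proof}

\end{document}
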